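\documentclass[preprint,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\rsd}{\ensuremath{\mathit{RSD}}}
\newcommand{\sd}{\ensuremath{\mathit{SD}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A Short Proof of the \#P-Completeness of\\ Random Serial Dictatorship}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under \emph{random serial dictatorship} ($\rsd$), agents narrow down the
possible outcomes one after another, in uniformly random order. Computing the
resulting probabilities is known to be \#P-complete in voting, even for
dichotomous preferences, and in assignment. We derive both results directly
from the hardness of counting exact covers by 3-sets. In voting, the number of
exact covers is an explicit alternating sum of $\rsd$ probabilities. In
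assignment, it is a \emph{single} $\rsd$ probability times an explicit factor.
\end{abstract}

\maketitle

\section{Introduction}

A group of agents with conflicting preferences can reach a decision by drawing
one of its members by lot and letting that member choose. If the member is
indifferent among several best outcomes, a second one can be drawn to break
the tie, then a third, and so on. This rule is called \emph{random serial
dictatorship} ($\rsd$), or \emph{random priority}. It is mainly studied in two
settings: (1)~the \emph{voting setting}, in which agents rank an explicit list
of alternatives, and (2)~the \emph{assignment setting}, in which they rank
houses and receive one house each.

\citet{ABB13} showed that $\rsd$ probabilities are \#P-complete to compute in
both settings. Each of their reductions sets up a system of linear equations,
shows it to be non-singular using a determinant of \citet{Bach02}, and solves
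it by Gaussian elimination. The unknowns are hard to compute by results of
\citet{Vadh01} for voting and of \citet{CPV95} for assignment.\footnote{The
assignment proof in the arXiv version of \citet{ABB13} has a gap. It assumes
that agents who \emph{can} all be given houses they prefer to $h$ will leave
$h$ free in whichever order they choose. For three agents with rankings
$(b,c,h)$, $(b,h,c)$, and $(h,b,c)$, the resulting formula gives $p_{3h}=1$,
whereas $p_{3h}=5/6$. We make no claim about the journal version.}
\citet{SaSe15} independently obtained the assignment result by a reduction
from counting the linear extensions of a partial order. On this route, most of
the work lies in the hardness of the latter problem, which \citet{BrWi91}
proved by counting modulo many primes. \citet{ASS26} recently gave another
proof of it, which starts from exact covers and interpolates a rational
function.

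In this paper, we prove both results by short reductions from counting exact
covers. No determinants, linear systems, primes, or intermediate counting
problems are involved. For voting, we keep the preference profiles of
\citet{ABB13} and simplify the analysis: only the leading coefficient of a
polynomial matters, and a classical binomial identity gives it in closed
form.\footnote{Recovering a count by varying the number of copies of a gadget
goes back to \citet{Vali79}. \citet{ASS26} systematically use the dominant
term in such constructions for problems about orderings.}
For assignment, we give a new reduction that needs one instance and one
division. As in the earlier proofs, a permutation is tested by whether a
distinguished house stays free. Interpolation is replaced by a stock of
popular \emph{decoy} houses, which absorb so many agents that the remaining
ones can pass the test only by forming an exact cover. The same instance
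yields a second theorem of \citet{SaSe15}, namely that it is NP-complete to
decide whether an assignment probability is positive.

\section{Preliminaries}

Let $N$ be a set of $n$ \emph{agents} and $A$ a finite set of
\emph{alternatives}. A \emph{preference profile} $R$ specifies a complete and
transitive relation on $A$ for each agent. An agent's preferences are
\emph{linear} if they contain no ties and \emph{dichotomous} if they have at
most two indifference classes. An agent with two classes is said to
\emph{disapprove} of the alternatives in the lower one.

Given a permutation $\pi$ of $N$, \emph{serial dictatorship} starts with $A$
and calls the agents in the order $\pi$. Each agent keeps his best
alternatives among those that remain and deletes the others. Like
\citet{ABB13}, we only admit profiles in which no two alternatives are tied
for all agents, so that a single alternative $\sd(R,\pi)$ survives. The
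\emph{$\rsd$ probability} $\rsd(R)(a)$ is the fraction of the $n!$
permutations $\pi$ with $\sd(R,\pi)=a$.

As usual, computing such a probability is called \#P-complete if counting the
corresponding permutations is \#P-complete under polynomial-time Turing
reductions. In both settings, serial dictatorship runs in polynomial time for
a given permutation. The counting problems therefore belong to \#P, and only
hardness has to be shown.

Both reductions start from the problem \#X3C:
\begin{quote}
Given a set $U$ of $3q$ elements, $q\ge 1$, and a family $\cS$ of $m$
three-element subsets of $U$, compute the number $x$ of \emph{exact covers},
that is, of subfamilies of $\cS$ that partition $U$.
\end{quote}
Deciding whether $x>0$ is a standard NP-complete problem \citep{GaJo79}. The
counting version of this fact is the only outside result on which our two
hardness proofs depend.

\begin{lemma}[see, e.g., \citealp{HMRS98}]\label{lem:x3c}
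\#X3C is \#P-complete.
\end{lemma}

We may assume that $\cS$ covers $U$, since otherwise $x=0$. Every subfamily
that covers $U$ has at least $q$ members, and it has exactly $q$ if and only
if it is an exact cover. Throughout, we write $d=m-q\ge 0$.

\section{Voting Setting}

In the voting setting, the input lists the alternatives and each agent's
preferences over them.

\begin{theorem}[\citealp{ABB13}]\label{thm:voting}
Given a profile $R$ and an alternative $a$, it is \#P-complete to compute
$\rsd(R)(a)$. This remains true if all preferences are dichotomous.
\end{theorem}

\begin{proof}
Let $(U,\cS)$ be an instance of \#X3C. For $k=0,\dots,d$, define a dichotomous
profile $R^k$ with $m+k$ agents. The alternatives are the elements of $U$ and
a new alternative $a$. Each set $S\in\cS$ is an agent, who disapproves of
precisely the elements of $S$. There are also $k$ \emph{opponents}, who
disapprove only of $a$. (If several elements lie in exactly the same sets, we
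keep just one of them as an alternative. Then no two alternatives are tied for
all agents, and a subfamily covers the kept elements if and only if it
covers~$U$.)

Until an opponent is called, $a$ survives and each set deletes its own
elements. An opponent deletes $a$ unless nothing else is left. Hence $a$ is
chosen if and only if the sets cover $U$ before any opponent is called.

For an ordering $\sigma$ of $\cS$, let $s(\sigma)$ be the number of sets that
follow the shortest prefix of $\sigma$ covering $U$. Then $s(\sigma)\le d$,
with equality if and only if the first $q$ sets form an exact cover. Equality
thus holds for $x\,q!\,d!$ orderings. The opponents can be inserted into
$\sigma$ after the covering prefix in $k!\binom{s(\sigma)+k}{s(\sigma)}$ ways,
so
\begin{equation}\label{eq:count}
\frac{(m+k)!}{k!}\,\rsd(R^k)(a)=\sum_{\sigma}\binom{s(\sigma)+k}{s(\sigma)}.
\end{equation}
By the binomial theorem,
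$\sum_{k=0}^d(-1)^{d-k}\binom dk(1+z)^{s+k}=z^d(1+z)^s$. Comparing
coefficients of $z^s$ gives
\[
\sum_{k=0}^d(-1)^{d-k}\binom dk\binom{s+k}{s}=
\begin{cases}1&\text{if } s=d,\\ 0&\text{if } 0\le s<d.\end{cases}
\]
The same alternating sum, applied to \eqref{eq:count}, therefore counts the
orderings with $s(\sigma)=d$:
\[
x\,q!\,d!=\sum_{k=0}^d(-1)^{d-k}\binom dk\frac{(m+k)!}{k!}\,\rsd(R^k)(a).
\]
All numbers in this formula have $O(m\log m)$ bits, so it yields $x$ in
polynomial time from $d+1$ $\rsd$ probabilities.
\end{proof}

Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time reduction can make $x$ a
positive multiple of a single voting probability, because \citet{ABB13} show
how to test efficiently whether such a probability is zero. The assignment
setting has no such obstacle.

\section{Assignment Setting}

In the assignment setting, there are $n$ agents and $n$ \emph{houses}, and the
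input lists each agent's linear preferences over the houses. Serial
dictatorship now means that each agent, when called, takes his best house
among those that are still free. We write $p_{ih}$ for the fraction of
permutations in which agent $i$ takes house $h$.

\begin{theorem}[\citealp{ABB13,SaSe15}]\label{thm:assignment}
Given an assignment instance, an agent $i$, and a house $h$, it is
\#P-complete to compute $p_{ih}$.
\end{theorem}

\begin{proof}
Let $(U,\cS)$ be an instance of \#X3C. The houses are the $3q$ elements of
$U$, a \emph{gate} $g_S$ for each $S\in\cS$, a set $D$ of $4d$ \emph{decoys},
and the house $h$. For each $S\in\cS$ there is a \emph{team} of four agents,
consisting of a \emph{leader} and an agent $(S,u)$ for each $u\in S$. The
other agents are $i$ and $d$ \emph{fillers}. As $m=q+d$, there are $n=4m+d+1$
agents and equally many houses. The rankings begin as follows.
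\[
\begin{array}{rl}
\text{leader of } S\colon & D,\ g_S,\ h\\
(S,u)\colon & D,\ g_S,\ u,\ h\\
i\colon & U,\ h\\
\text{each filler}\colon & h
\end{array}
\]
The houses within $D$ and within $U$ are ordered arbitrarily, and all unlisted
houses follow in arbitrary order.

We claim that $i$ takes $h$ if and only if, for some exact cover $\cC$, the
permutation consists of the following consecutive blocks:
\begin{enumerate}
\item[(i)] the $4d$ agents of the teams outside $\cC$, in any order;
\item[(ii)] the $4q$ agents of the teams in $\cC$, in any order in which each
leader precedes his three teammates;
\item[(iii)] agent $i$, followed by the $d$ fillers in any order.
\end{enumerate}

In such a permutation, block (i) takes the decoys. In block (ii), each leader
takes his gate and, since the sets in $\cC$ are disjoint, each agent $(S,u)$
takes $u$. Agent $i$ then finds all of $U$ taken and $h$ free, so he
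takes~$h$.

Conversely, suppose that $i$ takes $h$, and consider the moment when he is
called. All of $U$ is taken and $h$ is free. Hence no filler has been called,
and everyone called so far has taken a house that he ranks above $h$. Let
$\cC$ be the family of sets whose gates are taken. An element $u$ can only
have gone to an agent $(S,u)$, and only after $g_S$ and all decoys were gone.
Thus $\cC$ covers $U$ and all decoys are taken. Since only the $4m$ team
agents can precede~$i$, counting the taken houses gives
\[
4d+|\cC|+3q\le 4m,\qquad\text{that is,}\qquad |\cC|\le q.
\]
So $\cC$ is an exact cover, equality holds, and all team agents precede $i$.
If $u\in S\in\cC$, then $u$ went to $(S,u)$, because no other set in $\cC$
contains $u$. The gate $g_S$ therefore went to the remaining agent of that
team, its leader, who must have preceded his three teammates. This accounts
for all taken gates and elements. The other $4d$ team agents took the decoys,
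and they came first because every team agent ranks the decoys on top. This
proves the claim.

Different exact covers give different permutations. Block (ii) can be ordered
in $(4q)!/4^q$ ways, since in each of its $q$ teams one of the four agents is
prescribed to be first. Consequently,
\begin{equation}\label{eq:assignment}
n!\,p_{ih}=x\cdot(4d)!\cdot\frac{(4q)!}{4^q}\cdot d!\,,
\end{equation}
and $x$ can be computed from $p_{ih}$ in polynomial time.
\end{proof}

Since $p_{ih}$ is proportional to $x$, the construction also settles the
associated decision problem.

\begin{corollary}[\citealp{SaSe15}]
It is NP-complete to decide whether $p_{ih}>0$.
\end{corollary}

\begin{proof}
A permutation in which $i$ takes $h$ is a certificate. By
\eqref{eq:assignment}, the instance above has $p_{ih}>0$ if and only if
$(U,\cS)$ has an exact cover.
\end{proof}

\begin{thebibliography}{10}

\bibitem[Arenas et~al.(2026)]{ASS26}
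M.~Arenas, M.~A. Schild, and B.~Subercaseaux.
Hardness of counting orderings: Taking gadget amplification to the limit.
arXiv:2606.29157, 2026.

\bibitem[Aziz et~al.(2013)]{ABB13}
H.~Aziz, F.~Brandt, and M.~Brill.
The computational complexity of random serial dictatorship.
\emph{Economics Letters}, 121(3):341--345, 2013. arXiv:1304.3169.

\bibitem[Bacher(2002)]{Bach02}
R.~Bacher.
Determinants of matrices related to the Pascal triangle.
\emph{Journal de Th\'eorie des Nombres de Bordeaux}, 14(1):19--41, 2002.

\bibitem[Brightwell and Winkler(1991)]{BrWi91}
G.~Brightwell and P.~Winkler.
Counting linear extensions.
\emph{Order}, 8(3):225--242, 1991.

\bibitem[Colbourn et~al.(1995)]{CPV95}
C.~J. Colbourn, J.~S. Provan, and D.~Vertigan.
The complexity of computing the Tutte polynomial on transversal matroids.
\emph{Combinatorica}, 15(1):1--10, 1995.

\bibitem[Garey and Johnson(1979)]{GaJo79}
M.~R. Garey and D.~S. Johnson.
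\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem[Hunt et~al.(1998)]{HMRS98}
H.~B. Hunt~III, M.~V. Marathe, V.~Radhakrishnan, and R.~E. Stearns.
The complexity of planar counting problems.
\emph{SIAM Journal on Computing}, 27(4):1142--1167, 1998.

\bibitem[Saban and Sethuraman(2015)]{SaSe15}
D.~Saban and J.~Sethuraman.
The complexity of computing the random priority allocation matrix.
\emph{Mathematics of Operations Research}, 40(4):1005--1014, 2015.

\bibitem[Vadhan(2001)]{Vadh01}
S.~P. Vadhan.
The complexity of counting in sparse, regular, and planar graphs.
\emph{SIAM Journal on Computing}, 31(2):398--427, 2001.

\bibitem[Valiant(1979)]{Vali79}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM Journal on Computing}, 8(3):410--421, 1979.

\end{thebibliography}

\end{document}
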